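\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eg}{e_{\mathrm{gap}}}
\newcommand{\Hfree}{H_{\mathrm{free}}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\ran}{\operatorname{Ran}}
\def\<{\langle}
\def\>{\rangle}

\title[A short proof of low-energy local decay in non-relativistic QED]{A short proof of resolvent smoothness and local decay at low energies in non-relativistic QED}
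\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bony and Faupin proved a limiting absorption principle, H\"older continuity of the resolvent and local decay for an atom in the standard model of non-relativistic QED, uniformly down to the ground state energy. We give a short, self-contained proof of these theorems, which also reaches the endpoint H\"older exponent. It uses one comparison between the Hamiltonian and its infrared cutoff, one minimal velocity estimate for bounded dissipative operators, and Hardy's inequality.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

An atom coupled to the quantized radiation field should get rid of its excess energy by emitting photons, which then move off at the speed of light. In the standard model of non-relativistic QED, the system is known to have a ground state \cite{BFS2,GLL}. A state with slightly higher energy can only radiate photons of very small momentum, and it is delicate to show that these leave the atom as quickly as the others.

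The difficulty is that the ground state energy $E$ is a threshold. Fr\"ohlich, Griesemer and Sigal \cite{FGS1} proved a Mourre inequality at distance $\sigma$ from $E$, for every small $\sigma$. Its constant is proportional to $\sigma$, so the resulting decay only sets in at times of order $\sigma^{-1}$. Adapting a method of Bony and H\"afner \cite{BH}, Bony and Faupin \cite{BF} showed that the dependence on $\sigma$ disappears when the weights measure the positions of the photons.

This paper gives a short proof of the three theorems of \cite{BF}. We keep their dyadic decomposition in energy and their use of Hardy's inequality. We also keep the conjugate operator $B$ of \cite{FGS1}, which dilates the photons of momentum less than $\sigma$. Everything else is reduced to two estimates.

The first is a comparison. Let $h$ be the Hamiltonian, and let $h_0$ be the Hamiltonian with the photons of momentum less than $\sigma$ decoupled, both measured in units of $\sigma$ from the ground state energy of the latter. For smooth $f$ supported in $[-\frac12,\frac12]$ and $0<\delta<1$,
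\begin{equation}\label{intro1}
\big\| \ad_B^n\big(f(h)-f(h_0)\big)\big\| \lesssim (\alpha^{3/2}\sigma)^{1-\delta},
\end{equation}
where $\alpha$ is the fine-structure constant. A bound of this form is the last proposition of \cite{BF}. There it comes after a long analysis of weighted iterated commutators, and it relies on an estimate that \cite{FGS1} obtains by a Pauli--Fierz transformation. We prove it directly and make it the starting point. Since $f(h_0)$ is an explicit function of the free field energy, \eqref{intro1} contains both the regularity of $h$ with respect to $B$ and the Mourre inequality.

The second estimate is abstract. By absorbing outside the energy window of interest, we replace $h$ with a bounded dissipative operator $P$. It has the same dynamics in the window, and it satisfies a Mourre inequality on the whole space. An elementary computation then gives, for some $c>0$ and all $n$,
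\begin{equation}\label{intro2}
\big\| \one_{|B|\le ct}\, e^{-\ii tP}\, \one_{|B|\le ct}\big\| \lesssim t^{-n}.
\end{equation}
This takes the place of the theorems of Jensen, Mourre and Perry \cite{JMP} and of Hunziker, Sigal and Soffer \cite{HSS}. It yields a pointwise and a time-integrated decay estimate. We sum both over $\sigma$ and read off the three theorems from the sums.

The model and the results are described in the rest of this section. Section \ref{s2} proves \eqref{intro2} and \eqref{intro1}. Section \ref{s3} compares $B$ with the photon position, and Section \ref{s4} concludes. Appendix \ref{sA} contains short proofs of two known facts, the infrared gap and the localization of the electron.

\subsection{Definition of the model}

The setting is that of \cite{BF}. Let $\mathcal F$ be the symmetric Fock space over $\mathfrak h:=L^2(\R^3\times\{1,2\})$, with vacuum $\Omega$, and let $\mathcal H:=L^2(\R^3)\otimes\mathcal F$. We write $\Phi(G):=a^*(G)+a(G)$ for the field operators, $H_f:=\d\Gamma(|k|)$ for the field energy, and $p:=-\ii\nabla_x$. For $\alpha\ge0$, the Hamiltonian is
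\begin{equation}
H:=\big(p+\alpha^{3/2}\Phi(G_x)\big)^2+H_f+V(x),\qquad
G_x(k,\lambda):=\frac{\kappa(k)}{|k|^{1/2}}\,\varepsilon_\lambda(k)\,e^{\ii\alpha k\cdot x}.
\end{equation}
Here $\kappa\in C_0^\infty(\R^3;\R)$. The polarization vectors $\varepsilon_1(k),\varepsilon_2(k)$ are orthonormal, orthogonal to $k$, and depend only on $k/|k|$. The real potential $V\in L^2_{\mathrm{loc}}(\R^3)$ is $\Delta$-bounded with relative bound $0$. The bottom $e_1$ of the spectrum of $-\Delta+V$ is assumed to be a simple isolated eigenvalue, and $\eg>0$ denotes its distance to the rest of the spectrum.

\subsection{Main results}

Set $E:=\inf\spec(H)$, $\Pi:=\one_{\{E\}}(H)$ and $\bar\Pi:=1-\Pi$. Their dependence on $\alpha$ is not displayed. Let
\[
X:=\d\Gamma(|\ii\nabla_k|),\qquad \<X\>:=(1+X^2)^{1/2},\qquad
\mathcal Z:=\{z\in\C\setminus\R;\ \re z\le E+\eg/4\}.
\]
There exists $\alpha_c>0$ such that the following three theorems hold for all $0\le\alpha\le\alpha_c$, with constants independent of $\alpha$.

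\begin{theorem}[Limiting absorption principle]\label{t1}
For every $s>1/2$,
\[
\sup_{z\in\mathcal Z}\big\|\<X\>^{-s}(H-z)^{-1}\bar\Pi\<X\>^{-s}\big\|\le C_s .
\]
\end{theorem}

\begin{theorem}[Resolvent smoothness]\label{t2}
For every $1/2<s<3/2$ and all $z,z'\in\mathcal Z$ with $\im z\cdot\im z'>0$,
\[
\big\|\<X\>^{-s}\big((H-z)^{-1}-(H-z')^{-1}\big)\bar\Pi\<X\>^{-s}\big\|\le C_s|z-z'|^{s-\frac12}.
\]
\end{theorem}

\begin{theorem}[Local decay]\label{t3}
For every $0\le s<2$, $\chi\in C_0^\infty((-\infty,E+\eg/4))$ and $t\in\R$,
\[
\big\|\<X\>^{-s}\big(e^{-\ii tH}\chi(H)-e^{-\ii tE}\chi(E)\Pi\big)\<X\>^{-s}\big\|\le C_{s,\chi}\<t\>^{-s}.
\]
The constant depends on $\chi$ only through finitely many of the norms $\|\chi^{(j)}\|_\infty$.
\end{theorem}

\begin{remark}
$i)$ In \cite{BF}, the H\"older exponent is $s-\frac12-\varepsilon$. Theorems \ref{t1} and \ref{t2} together give the bound $C_s\min(1,|z-z'|^{s-1/2})$, which implies every H\"older exponent in $[0,s-\frac12]$.

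$ii)$ By Theorem \ref{t2}, the weighted resolvent has boundary values in norm on $(-\infty,E+\eg/4]$, and these are H\"older continuous of order $s-\frac12$.
\end{remark}

Other limiting absorption principles near $E$, not uniform in the distance to $E$, are proved in \cite{FGS2} by renormalization, and in \cite{CFFS} for a translation invariant model. The later paper \cite{BFG} carries the strategy of \cite{BF} over to a model of weak interactions.

Several devices used below come from earlier work. The Taylor polynomial in Lemma \ref{velocity} is that of \cite{JMP}, and a more precise minimal velocity bound for self-adjoint operators is in \cite{HSS}. Absorption contributes to the Mourre inequality in Royer's dissipative theory \cite{Ro}. The quadratic inequality in Proposition \ref{decay} is a time-dependent form of Mourre's argument \cite{Mo}. Optimal regularity of the resolvent in the abstract theory is studied in \cite{BGS}. The algebraic identity in Lemma \ref{onesided} appears in \cite{FGS1}, and writing the velocity as a commutator with $x$ is a standard infrared device \cite{BFS2}. The use of the Landau--Kolmogorov inequality to pass from a norm bound to commutator bounds is taken from \cite{BF}. No theorem from these papers is needed: we use only textbook operator theory and the standard inequalities \eqref{LK}, \eqref{field} and \eqref{hardy}.

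\smallskip
\noindent\emph{Conventions.} We write $a\lesssim b$ for $a\le Cb$. The constant may depend on $V$, $\kappa$, exponents such as $s,n,\delta$, and finitely many derivatives of the test functions involved. It never depends on $\alpha$ or on the parameters $\sigma,\ell,t,z$. We lower $\alpha_c\le1$ finitely many times, each time by a condition involving only $V$ and $\kappa$.

\section{Preliminary results}\label{s2}

\subsection{Abstract setting}

Let $B$ be a self-adjoint operator. A bounded operator $T$ belongs to $C^\infty(B)$ if $\theta\mapsto e^{-\ii\theta B}Te^{\ii\theta B}$ is smooth in norm; smoothness near $\theta=0$ suffices. We denote the derivatives at $0$ by $T^{(n)}$. These operators preserve $D(B)$, and $[B,T^{(n)}]=\ii T^{(n+1)}$. The Landau--Kolmogorov inequality $\|u^{(n)}\|_\infty\le C_m\|u\|_\infty^{1-n/m}\|u^{(m)}\|_\infty^{n/m}$ for functions on $\R$, applied to matrix elements, gives
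\begin{equation}\label{LK}
\|T^{(n)}\|\le C_m\|T\|^{1-\frac nm}\|T^{(m)}\|^{\frac nm},\qquad 0\le n\le m.
\end{equation}

Throughout this subsection, $P\in C^\infty(B)$ satisfies
\begin{equation}\label{mourre}
\im P\le0,\qquad \re P^{(1)}-\im P\ge c>0 .
\end{equation}
The constants depend on $P$ and $B$ only through $c$ and upper bounds on finitely many $\|P^{(j)}\|$.

\begin{lemma}\label{velocity}
Let $J_t:=\one_{|B|\le ct/8}$. For all $n\ge1$ and $t>0$, we have $\|J_te^{-\ii tP}J_t\|\lesssim t^{-n}$.
\end{lemma}

\begin{proof}
Let $P_\varepsilon:=\sum_{j=0}^n\frac{(-\ii\varepsilon)^j}{j!}P^{(j)}$. By \eqref{mourre}, there is $\varepsilon_0\in(0,1]$ such that, for $0\le\varepsilon\le\varepsilon_0$,
\[
\im P_\varepsilon\le\varepsilon\big(\im P-\re P^{(1)}\big)+C\varepsilon^2\le-c\varepsilon/2 .
\]
Hence $\|e^{-\ii\tau P_\varepsilon}\|\le e^{-c\varepsilon\tau/2}$ for $\tau\ge0$. Moreover $\partial_\varepsilon P_\varepsilon+[B,P_\varepsilon]=\ii\frac{(-\ii\varepsilon)^n}{n!}P^{(n+1)}$, because the sum telescopes. Put $Y(\varepsilon):=J_te^{\varepsilon B}e^{-\ii tP_\varepsilon}e^{-\varepsilon B}J_t$. Duhamel's formula gives
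\[
Y'(\varepsilon)=-\ii\int_0^tJ_te^{\varepsilon B}e^{-\ii(t-\tau)P_\varepsilon}\big(\partial_\varepsilon P_\varepsilon+[B,P_\varepsilon]\big)e^{-\ii\tau P_\varepsilon}e^{-\varepsilon B}J_t\,\d\tau .
\]
Since $\|e^{\pm\varepsilon B}J_t\|\le e^{c\varepsilon t/8}$, we obtain
\[
\|Y(0)\|\le\|Y(\varepsilon_0)\|+\int_0^{\varepsilon_0}\|Y'(\varepsilon)\|\,\d\varepsilon
\lesssim e^{-c\varepsilon_0t/4}+\int_0^\infty t\varepsilon^ne^{-c\varepsilon t/4}\,\d\varepsilon\lesssim t^{-n}.\qedhere
\]
\end{proof}

\begin{proposition}\label{decay}
Let $h$ be self-adjoint, and let $\mathcal K$ be a spectral subspace of $h$, contained in $D(h)$, on which $P=P^*=h$. For $u,v\in\mathcal K$ with $\|\<B\>^su\|\le1$ and $\|\<B\>^sv\|\le1$, the function $S(t):=\<v,e^{-\ii th}u\>$ satisfies
\begin{align}
|S(t)|&\lesssim\<t\>^{-s}&&\text{for } t\in\R, \text{ if } s\ge0,\label{dec1}\\
\int_T^\infty|S(t)|\,\d t&\lesssim\<T\>^{\frac12-s}&&\text{for } T\ge0, \text{ if } s>1/2.\label{dec2}
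\end{align}
\end{proposition}

\begin{proof}
Since $|S|\le1$, and since exchanging $u$ and $v$ reverses time, it is enough to consider times $t\ge T\ge1$. The vectors $u':=(1-J_T)u$ and $v':=(1-J_T)v$ have norm $O(T^{-s})$, and
\[
S(t)=\<v,e^{-\ii tP}u'\>+\<v',e^{-\ii tP}u\>-\<v',e^{-\ii tP}u'\>+\<J_Tv,e^{-\ii tP}J_Tu\>.
\]
In the first two terms we may replace $P$ by $h$, because $u,v\in\mathcal K$. As $e^{-\ii tP}$ is a contraction, Lemma \ref{velocity} with $n\ge2s$ gives
\begin{equation}\label{split}
S(t)=\<v,e^{-\ii th}u'\>+\<v',e^{-\ii th}u\>+O(T^{-2s}).
\end{equation}
Taking $T=t$ proves \eqref{dec1}.

Let $s>1/2$ and fix $T_0>1$. Denote by $N(v)<\infty$ the norm of the map $w\mapsto\<v,e^{-\ii th}w\>$ with values in $L^2([0,T_0],\d t)$. By unitarity, it does not change if the interval is translated. Integrate \eqref{split} over $[T,2T]\cap[0,T_0]$, use the Cauchy--Schwarz inequality, and add up the dyadic intervals. This yields
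\begin{equation}\label{boot}
\int_T^{T_0}|S(t)|\,\d t\lesssim T^{\frac12-s}\big(1+N(u)+N(v)\big),\qquad 1\le T\le T_0 .
\end{equation}
Now $N(v)^2$ is the norm of the operator on $L^2([0,T_0])$ with kernel $\<v,e^{-\ii(t-t')h}v\>$. Schur's test and \eqref{boot} with $u=v$ therefore give
\[
N(v)^2\le2\int_0^{T_0}|\<v,e^{-\ii th}v\>|\,\d t\lesssim1+N(v).
\]
Thus $N(v)\lesssim1$, and likewise $N(u)\lesssim1$, uniformly in $T_0$. Letting $T_0\to\infty$ in \eqref{boot} proves \eqref{dec2}.
\end{proof}

\subsection{Infrared decomposition}

For $\sigma>0$, let $F:=\sigma^{-1}\d\Gamma(|k|\one_{|k|\le\sigma})$. If $G,G'\in\mathfrak h$ vanish for $|k|>\sigma$, the usual bounds on creation and annihilation operators read
\begin{equation}\label{field}
\|\Phi(G)\psi\|\lesssim\sigma\|G\|_*\|(F+1)^{\frac12}\psi\|,\qquad
\|\Phi(G)\Phi(G')\psi\|\lesssim\sigma^2\|G\|_*\|G'\|_*\|(F+1)\psi\|,
\end{equation}
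where $\|G\|_*:=\sup|k|^{1/2}|G|$. (A dilation reduces them to $\sigma=1$.) When $G$ depends on $x$, we apply them for each $x$. Recall also that, for $T$ symmetric and $\Lambda\ge1$ self-adjoint, a relative bound $\|T\psi\|\le a\|\Lambda\psi\|$ implies $\pm T\le a\Lambda$.

Put $g:=\alpha^{3/2}$ and $\Hfree:=-\Delta+V+H_f$. For $\sigma\ge0$, let
\[
p_\sigma:=p+g\Phi(\one_{|k|>\sigma}G_x),\qquad H_\sigma:=p_\sigma^2+V+H_f,\qquad E_\sigma:=\inf\spec(H_\sigma).
\]
The value $\sigma=0$ gives back $H$. Since $k\cdot G_x=0$, the bounds \eqref{field}, used at the scale of the support of $\kappa$, show that $\|(H_\sigma-\Hfree)\psi\|\lesssim g\|(\Hfree-e_1+1)\psi\|$. For small $g$, the operator $H_\sigma$ is thus self-adjoint on $D(\Hfree)$, and
\begin{equation}\label{free}
\pm(H_\sigma-\Hfree)\le Cg(\Hfree-e_1+1),\qquad |E_\sigma-e_1|\lesssim g,\qquad p_\sigma^2\lesssim H_\sigma-E_\sigma+1 .
\end{equation}

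From now on, $\sigma$ belongs to $\mathcal D:=\{2^{-j}\eg;\ j=0,1,\dots\}$, and the dependence on $\sigma$ is often left implicit. Write $\mathcal H=\mathcal H_>\otimes\mathcal F_\le$, where $\mathcal H_>$ contains the electron and the photons with $|k|>\sigma$. Let $K\ge0$ be the restriction of $(H_\sigma-E_\sigma)/\sigma$ to $\mathcal H_>$. With $G_x^\sigma:=\one_{|k|\le\sigma}G_x$, we have
\begin{gather}
h_0:=\frac{H_\sigma-E_\sigma}\sigma=K+F,\qquad h:=\frac{H-E_\sigma}\sigma=h_0+W,\notag\\
W=\frac{2g}\sigma\,\Phi(G^\sigma_x)\cdot p_\sigma+\frac{g^2}\sigma\,\Phi(G_x^\sigma)^2 .\label{W}
\end{gather}
The operators $K$ and $p_\sigma$ commute with $F$, and $p_\sigma^2\lesssim K+1$ by \eqref{free}. Hence
\begin{equation}\label{mixed}
\|\Phi(G)\cdot p_\sigma\psi\|\lesssim\sigma\|G\|_*\|(F+1)^{\frac12}(K+1)^{\frac12}\psi\|\le\sigma\|G\|_*\|(h_0+1)\psi\|
\end{equation}
for vector-valued $G$ as in \eqref{field}. It follows that
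\begin{equation}\label{Wbound}
\|W\psi\|\lesssim g\|(h_0+1)\psi\|,\qquad\text{and so}\qquad |E-E_\sigma|\le\sigma/100
\end{equation}
for small $g$. The next two lemmas are proved in Appendix \ref{sA}.

\begin{lemma}\label{gap}
The operator $K$ has a simple eigenvalue at $0$ and no spectrum in $(0,\frac34)$.
\end{lemma}

\begin{lemma}\label{loc}
There is $\gamma>0$ such that $\|e^{\gamma|x|}\one_{(-\infty,\frac34\eg]}(H_\sigma-E_\sigma)\|\lesssim1$ for $\sigma\in\mathcal D\cup\{0\}$.
\end{lemma}

Let $\Psi$ be a normalized ground state of $K$, and let $\Pi_\Psi:=|\Psi\>\<\Psi|\otimes1$. Lemma \ref{loc} gives $\||x|\Psi\|\lesssim1$. Let $\mathcal C$ be the space of smooth functions supported in $[-\frac12,\frac12]$. By Lemma \ref{gap},
\begin{equation}\label{explicit}
f(h_0)=\Pi_\Psi f(F),\qquad f\in\mathcal C .
\end{equation}

To define the conjugate operator, fix a radial function $\eta\in C_0^\infty(\{|k|<1\};[0,1])$ equal to $1$ for $|k|\le\frac34$. Set
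\[
Z(k):=\eta(k/\sigma)\,k,\qquad b:=\ii\big(Z\cdot\nabla_k+\tfrac12\operatorname{div}Z\big),\qquad B:=\d\Gamma(b).
\]
If $k\mapsto k_\theta$ is the flow of $Z$, then $b$ is the self-adjoint generator of the group
\begin{equation}\label{flow}
(e^{-\ii\theta b}G)(k)=\exp\Big(\frac12\int_0^\theta\operatorname{div}Z(k_\tau)\,\d\tau\Big)G(k_\theta).
\end{equation}
The flow is radial, fixes the points with $|k|\ge\sigma$, and satisfies $e^{-|\theta|}|k|\le|k_\theta|\le e^{|\theta|}|k|$. Thus $e^{\ii\theta B}$ acts only on $\mathcal F_\le$ and preserves $D(h_0)$. Moreover,
\begin{equation}\label{conj}
e^{-\ii\theta B}Fe^{\ii\theta B}=\sigma^{-1}\d\Gamma(|k_\theta|\one_{|k|\le\sigma}),\qquad
e^{-\ii\theta B}\Phi(G)e^{\ii\theta B}=\Phi(e^{-\ii\theta b}G).
\end{equation}

\subsection{The comparison estimate and the Mourre inequality}

\begin{proposition}\label{comp}
For $f\in\mathcal C$, the operators $f(h_0)$ and $f(h)$ belong to $C^\infty(B)$. For all $n\ge0$ and $0<\delta<1$,
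\[
\|f(h_0)^{(n)}\|\lesssim1,\qquad \big\|\big(f(h)-f(h_0)\big)^{(n)}\big\|\lesssim(g\sigma)^{1-\delta}.
\]
\end{proposition}

Each commutator of $W$ with $B$ produces a power of $x$. We avoid tracking these powers by truncating $W$. Fix a real function $\zeta\in C_0^\infty(\{|x|<2\})$ equal to $1$ for $|x|\le1$. For integers $\ell\ge1$, put $\zeta_\ell(x):=\zeta(x/\ell)$ and
\begin{equation}\label{Wl}
W_\ell:=\zeta_\ell W\zeta_\ell=\zeta_\ell^2W-\frac{2\ii g}\sigma\,\zeta_\ell\nabla\zeta_\ell\cdot\Phi(G_x^\sigma).
\end{equation}
Set also $W_0:=0$ and $W_\infty:=W$. For $0\le\ell\le\infty$, let $h_\ell:=h_0+W_\ell$ and $R_\ell:=(h_\ell+1)^{-1}$. By \eqref{field} and \eqref{Wbound}, for small $g$,
\begin{equation}\label{Rl}
\|W_\ell R_0\|\lesssim g,\qquad \|(h_0+1)R_\ell\|\le2,\qquad\|R_\ell-R_0\|\lesssim g .
\end{equation}
If $f$ is smooth and supported in $[-\frac23,\frac23]$, then $\mu\mapsto f(\mu^{-1}-1)$ belongs to $C_0^\infty((0,\infty))$. Fourier inversion gives a Schwartz function $m_f$ such that
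\begin{equation}\label{fourier}
f(h_\ell)=\int_\R e^{\ii tR_\ell}\,m_f(t)\,\d t .
\end{equation}
The following lemma shows that two resolvents need only be compared on the low-energy states of one of them.

\begin{lemma}\label{onesided}
Let $0\le\ell,\ell'\le\infty$ and $\Theta_\ell:=\one_{(-\infty,\frac23]}(h_\ell)$. For $f\in\mathcal C$,
\[
\|f(h_{\ell'})-f(h_\ell)\|\lesssim\|(R_{\ell'}-R_\ell)\Theta_\ell\| .
\]
\end{lemma}

\begin{proof}
Write $D_f:=f(h_{\ell'})-f(h_\ell)$. For $f$ as in \eqref{fourier}, Duhamel's formula and $[\Theta_\ell,R_\ell]=0$ give
\[
\|D_f\|\lesssim\|R_{\ell'}-R_\ell\|\lesssim g,\qquad\|D_f\Theta_\ell\|\lesssim\|(R_{\ell'}-R_\ell)\Theta_\ell\| .
\]
Fix once and for all a real smooth function $\tilde f$, supported in $[-\frac23,\frac23]$ and equal to $1$ on $[-\frac12,\frac12]$. For small $g$ we have $\|D_{\tilde f}\|\le\frac12$. If $f\in\mathcal C$, then $f=f\tilde f$, and so
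\[
D_f=(D_f\Theta_\ell)\tilde f(h_\ell)+f(h_\ell)(D_{\tilde f}\Theta_\ell)^*+D_fD_{\tilde f}.
\]
The last term has norm at most $\frac12\|D_f\|$ and is absorbed by the left-hand side.
\end{proof}

\begin{proof}[Proof of Proposition \ref{comp}]
\emph{Step 1: $\|f(h)-f(h_0)\|\lesssim g\sigma$.} We first note that
\begin{equation}\label{dipole}
2p_\sigma\Psi=\ii\sigma K\,x\Psi .
\end{equation}
Indeed, $\sigma Kw\Psi=-2\ii\nabla w\cdot p_\sigma\Psi-(\Delta w)\Psi$ for $w(x)=r\sin(x_j/r)$. We can let $r\to\infty$, since $|x|\Psi\in\mathcal H_>$ and $K$ is closed.

Let $\psi=\Psi\otimes\xi$ with $\|(F+1)\xi\|\le1$, and let $\psi'$ satisfy $\|(h_0+1)\psi'\|\le1$. By \eqref{W},
\[
\<W\psi',\psi\>=\frac{2g}\sigma\<p_\sigma\psi',\Phi(G_x^\sigma)\psi\>+\frac{g^2}\sigma\<\psi',\Phi(G^\sigma_x)^2\psi\>,
\]
where a sum over the three components is understood. The second term is $O(g\sigma)$ by \eqref{field}. In the first term, replacing $G_x^\sigma$ by $G_0^\sigma$ also costs $O(g\sigma)$, because $\|G^\sigma_x-G^\sigma_0\|_*\lesssim\sigma|x|$ and $\||x|\Psi\|\lesssim1$. By \eqref{dipole} and \eqref{field}, what remains is
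\[
\frac{2g}\sigma\<\psi',p_\sigma\Psi\otimes\Phi(G^\sigma_0)\xi\>=\ii g\<K\psi',x\Psi\otimes\Phi(G_0^\sigma)\xi\>=O(g\sigma).
\]
This proves $\|R_0WR_0\Pi_\Psi\|\lesssim g\sigma$. Now $R_0-R_\infty=((h_0+1)R_\infty)^*R_0WR_0$, and $\Theta_0=\Pi_\Psi\Theta_0$ by Lemma \ref{gap}. Hence $\|(R_\infty-R_0)\Theta_0\|\lesssim g\sigma$, and Lemma \ref{onesided} applies.

\smallskip
\emph{Step 2: $\|f(h)-f(h_\ell)\|\lesssim e^{-\gamma\ell}$ for $1\le\ell<\infty$.} By \eqref{Wl}, we have $\one_{|x|<\ell}(W-W_\ell)=0$. Therefore
\[
\Theta_\infty(R_\ell-R_\infty)=R_\infty\,\Theta_\infty\one_{|x|\ge\ell}\,(W-W_\ell)R_\ell .
\]
On the range of $\Theta_\infty$, \eqref{Wbound} gives $H-E\le\frac34\eg$. So $\|\Theta_\infty\one_{|x|\ge\ell}\|\lesssim e^{-\gamma\ell}$ by Lemma \ref{loc}. The other factors are bounded by \eqref{Rl}. We take adjoints and apply Lemma \ref{onesided}.

\smallskip
\emph{Step 3: $f(h_\ell)\in C^\infty(B)$ and $\|f(h_\ell)^{(n)}\|\lesssim(1+\ell)^n$ for $0\le\ell<\infty$.} Consider
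\[
L(\theta):=e^{-\ii\theta B}(h_\ell+1)e^{\ii\theta B}R_0 .
\]
By \eqref{conj}, the conjugation replaces $|k|$ by $|k_\theta|$ in $F$, and $G_x^\sigma$ by $e^{-\ii\theta b}G_x^\sigma$ in $W_\ell$. For $|\theta|\le1$, $|k|\le\sigma$ and $|x|\le2\ell$, formula \eqref{flow} gives
\[
\big|\partial_\theta^j|k_\theta|\big|\lesssim|k|,\qquad\big\|\partial_\theta^je^{-\ii\theta b}G_x^\sigma\big\|_*\lesssim(1+\ell)^j,\qquad j\ge0 .
\]
Indeed, $\partial_\theta$ acts as $\eta(k/\sigma)\,k\cdot\nabla_k$. This operator annihilates $\varepsilon_\lambda$, does not worsen powers of $|k|$, and produces a factor $O(|x|)$ from $e^{\ii\alpha k\cdot x}$. By Taylor's formula, \eqref{field} and \eqref{mixed}, the function $L$ is smooth in norm on $(-1,1)$, and $\|\partial_\theta^jL(0)\|\lesssim(1+\ell)^j$.

By \eqref{Rl}, $\|L(0)^{-1}\|\le2$. Hence $e^{-\ii\theta B}R_\ell e^{\ii\theta B}=R_0L(\theta)^{-1}$ is smooth near $0$, and $\|R_\ell^{(j)}\|\lesssim(1+\ell)^j$. Iterating Duhamel's formula, we get $\|(e^{\ii tR_\ell})^{(n)}\|\lesssim(1+|t|)^n(1+\ell)^n$. The claim follows from \eqref{fourier}.

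\smallskip
\emph{Step 4: interpolation.} Let $T_\ell:=f(h_{\ell+1})-f(h_\ell)$ for $\ell\ge1$. Steps 2 and 3, together with \eqref{LK} for $m=2n$, give $\|T_\ell^{(n)}\|\lesssim\ell^ne^{-\gamma\ell/2}$, which is summable. Therefore $f(h)=f(h_1)+\sum_{\ell\ge1}T_\ell$ belongs to $C^\infty(B)$, and $\|f(h)^{(n)}\|\lesssim1$ for all $n$. Finally, apply \eqref{LK} to $f(h)-f(h_0)$ with $m\ge n/\delta$, and use Step 1.
\end{proof}

\begin{corollary}\label{window}
Let $I:=[\frac18,\frac38]$. The estimates \eqref{dec1} and \eqref{dec2} hold for $h$, $B$ and $\mathcal K=\ran\one_I(h)$, uniformly in $\alpha\le\alpha_c$ and $\sigma\in\mathcal D$.
\end{corollary}

\begin{proof}
Let $f\in\mathcal C$ and let $|\theta|$ be small. If $|k|\le\frac23\sigma$, then $k_\theta=e^\theta k$. Otherwise, both $|k_\theta|$ and $e^\theta|k|$ exceed $\sigma/2$. So \eqref{explicit} and \eqref{conj} give $e^{-\ii\theta B}f(h_0)e^{\ii\theta B}=\Pi_\Psi f(e^\theta F)$, whence
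\[
f(h_0)^{(1)}=h_0f'(h_0).
\]
Fix a real function $\rho\in\mathcal C$ with $\rho(\lambda)=\lambda$ on $[\frac19,\frac25]$. Fix a smooth function $q\ge0$ that vanishes on $I$ and equals the constant $1+\sup|\lambda\rho'(\lambda)|$ outside $[\frac19,\frac25]$. Then $\lambda\rho'(\lambda)+q(\lambda)\ge\frac19$ on $\R$, and $q$ differs from a constant by an element of $\mathcal C$. Define
\[
P:=\rho(h)-\ii q(h).
\]
We have $\im P\le0$, and $P=P^*=h$ on $\mathcal K$. Proposition \ref{comp} shows that $\|P^{(j)}\|\lesssim1$ for all $j$. With $\delta=\frac12$, it also gives, for small $g$,
\[
\re P^{(1)}-\im P=\rho(h)^{(1)}+q(h)\ge h_0\rho'(h_0)+q(h_0)-Cg^{1/2}\ge\tfrac1{10}.
\]
Thus \eqref{mourre} holds, and Proposition \ref{decay} applies.
\end{proof}

\section{Hardy estimates in Fock space}\label{s3}

Hardy's inequality in $\R^3$ states that
\begin{equation}\label{hardy}
\big\||k|^{-1}\phi\big\|\le2\big\||\ii\nabla_k|\phi\big\| .
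\end{equation}
Let $Q$ be the orthogonal projection onto $\mathcal H_>\otimes\Omega$, and let $\bar Q:=1-Q$.

\begin{lemma}\label{weights}
For $s=1,2$, we have $\|\<B\>^s\bar Q\<X\>^{-s}\|\lesssim\sigma$ and $\|\<B\>^s\<X\>^{-s}\|\lesssim1$.
\end{lemma}

\begin{proof}
Put $d:=\sigma|\ii\nabla_k|$, so that $\d\Gamma(d)=\sigma X$. The differential operators $b$ and $b^2$ have coefficients supported in $|k|\le\sigma$, and those of order $j$ are $O(\sigma^j)$. Hence \eqref{hardy} gives
\begin{equation}\label{one}
\|\one_{|k|\le\sigma}\phi\|\le2\|d\phi\|,\qquad\|b\phi\|\lesssim\|d\phi\|,\qquad\|b^2\phi\|\lesssim\|(d+d^2)\phi\| .
\end{equation}

We lift these bounds to Fock space by a monotonicity argument (compare \cite[Lemma A.2]{Ge}). Let $y,w\ge0$ be self-adjoint on $\mathfrak h$, with $y^2\le w^2$. Then $y\le w$, since the square root is operator monotone. On $\mathfrak h^{\otimes n}$, with an index for the variable acted on, it follows that $\prod_iy_i^{m_i}\le\prod_iw_i^{m_i}$ whenever all $m_i\le2$. Expanding the squares, we obtain
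\begin{equation}\label{mono}
\Big\|\sum_iy_i\psi\Big\|\le\Big\|\sum_iw_i\psi\Big\|,\qquad
\Big\|\sum_{i\ne j}y_iy_j\psi\Big\|\le\Big\|\sum_{i\ne j}w_iw_j\psi\Big\| .
\end{equation}
We apply this to the three pairs in \eqref{one}, taking $y$ to be a multiple of $\one_{|k|\le\sigma}$, $|b|$ or $b^2$. Operators acting on different variables commute, so
\begin{align*}
\|\bar Q\psi\|&\le\|\d\Gamma(\one_{|k|\le\sigma})\psi\|\le2\sigma\|X\psi\|,\\
\|B\psi\|&\le\|\d\Gamma(|b|)\psi\|\lesssim\sigma\|X\psi\|,\\
\|B^2\psi\|&\le\Big\|\sum_ib_i^2\psi\Big\|+\Big\|\sum_{i\ne j}|b_i||b_j|\psi\Big\|\lesssim\sigma\|X\psi\|+\sigma^2\|X^2\psi\| .
\end{align*}
In the last line we used that $\sum_id_i^2$ and $\sum_{i\ne j}d_id_j$ are at most $(\sigma X)^2$ and commute with it. These computations are valid on finite sums of products of $C_0^\infty$ functions, which form a core for $X$ and $X^2$, and the constants do not depend on $n$. Since $BQ=0$, the lemma follows.
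\end{proof}

\begin{corollary}\label{gain}
Let $f\in\mathcal C$ with $f(0)=0$. For $0\le s\le2$ and $0<\delta<1$,
\[
\big\|\<B\>^sf(h)\<X\>^{-s}\big\|\lesssim\sigma^{\min(s,1)-\delta}.
\]
\end{corollary}

\begin{proof}
Let $s=1$ or $2$. For $T\in C^\infty(B)$, commuting $B^s$ through $T$ gives $\|\<B\>^sT\<B\>^{-s}\|\lesssim\sum_{j\le s}\|T^{(j)}\|$. Since $f(0)=0$, \eqref{explicit} shows that
\[
f(h)=f(h_0)\bar Q+\big(f(h)-f(h_0)\big).
\]
Proposition \ref{comp} and Lemma \ref{weights} now give
\[
\big\|\<B\>^sf(h)\<X\>^{-s}\big\|\lesssim\big\|\<B\>^s\bar Q\<X\>^{-s}\big\|+\sigma^{1-\delta}\big\|\<B\>^s\<X\>^{-s}\big\|\lesssim\sigma^{1-\delta}.
\]
For $s=0$ the norm is $O(1)$. The other values of $s$ follow by complex interpolation.
\end{proof}

\section{Proof of the main theorems}\label{s4}

\subsection{The dyadic sum}

Fix $\vartheta\in C^\infty(\R;[0,1])$ equal to $1$ on $(-\infty,\frac3{10}]$ and to $0$ on $[\frac13,\infty)$. Let $\chi$ be a smooth function which is bounded together with each of its derivatives, and set
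\[
U(t):=e^{-\ii tH}\chi(H)\,\vartheta\Big(\frac{H-E}{\eg}\Big)\bar\Pi .
\]

\begin{proposition}\label{sum}
Let $\|\<X\>^su\|\le1$ and $\|\<X\>^sv\|\le1$. Then $S(t):=\<v,U(t)u\>$ satisfies
\begin{align}
|S(t)|&\lesssim\<t\>^{-s}&&\text{for } t\in\R, \text{ if } 0\le s<2,\label{sum1}\\
\int_T^\infty|S(t)|\,\d t&\lesssim\<T\>^{\frac12-s}&&\text{for } T\ge0, \text{ if } 1/2<s<3/2.\label{sum2}
\end{align}
\end{proposition}

\begin{proof}
We may assume $s>0$. The function $\varphi(\lambda):=\vartheta(\lambda)-\vartheta(2\lambda)$ is supported in $[\frac3{20},\frac13]$. By telescoping, $\sum_{\sigma\in\mathcal D}\varphi((H-E)/\sigma)$ converges strongly to $\vartheta((H-E)/\eg)\bar\Pi$. For each $\sigma$,
\[
\chi(H)\,\varphi\Big(\frac{H-E}\sigma\Big)=f_\sigma(h),\qquad f_\sigma(\lambda):=\chi(E_\sigma+\sigma\lambda)\,\varphi\Big(\lambda+\frac{E_\sigma-E}\sigma\Big).
\]
By \eqref{Wbound}, the functions $f_\sigma$ are supported in $[0.14,0.35]$. Each of their derivatives is bounded uniformly in $\sigma$. Fix $\tilde\varphi\in\mathcal C$ supported in $I$ and equal to $1$ on $[0.14,0.35]$. Then
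\[
S(t)=\sum_{\sigma\in\mathcal D}e^{-\ii tE_\sigma}S_\sigma(t),\qquad S_\sigma(t):=\big\<\tilde\varphi(h)v,e^{-\ii\sigma th}f_\sigma(h)u\big\>.
\]
Put $\nu:=2\min(s,1)-s=\min(s,2-s)$. We apply Corollaries \ref{window} and \ref{gain}, and use $\<\sigma t\>\gtrsim\sigma\<t\>$. This gives
\begin{gather*}
|S_\sigma(t)|\lesssim\sigma^{2\min(s,1)-2\delta}\<\sigma t\>^{-s}\lesssim\sigma^{\nu-2\delta}\<t\>^{-s},\\
\int_T^\infty|S_\sigma(t)|\,\d t\lesssim\sigma^{2\min(s,1)-2\delta-1}\<\sigma T\>^{\frac12-s}\lesssim\sigma^{\nu-\frac12-2\delta}\<T\>^{\frac12-s},
\end{gather*}
the second line being valid for $s>1/2$. We have $\nu>0$ for $0<s<2$, and $\nu>\frac12$ for $\frac12<s<\frac32$. For $\delta$ small, both bounds are thus summable over $\mathcal D$ in the stated ranges.
\end{proof}

\subsection{Proof of the resolvent estimates}

We prove Theorems \ref{t1} and \ref{t2} together. Increasing $s$ only weakens Theorem \ref{t1}, so we may assume $\frac12<s<\frac32$. Taking adjoints, we may also assume $\im z,\im z'>0$. With $\chi=1$, and $u,v,S$ as in Proposition \ref{sum},
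\[
\<v,(H-z)^{-1}\bar\Pi u\>=\ii\int_0^\infty e^{\ii zt}S(t)\,\d t+\Big\<v,(H-z)^{-1}(1-\vartheta)\Big(\frac{H-E}{\eg}\Big)u\Big\>.
\]
In the last term, the spectral support is at distance at least $\eg/20$ from $\mathcal Z$. This term is therefore bounded and Lipschitz on $\mathcal Z$, and hence H\"older continuous of order $s-\frac12$.

The integral is bounded by \eqref{sum2} with $T=0$, which proves Theorem \ref{t1}. Next, let $r:=|z-z'|>0$. Since $|e^{\ii zt}-e^{\ii z't}|\le\min(2,rt)$, the integrals at $z$ and $z'$ differ by at most
\[
\int_0^\infty\min(2,rt)|S(t)|\,\d t=r\int_0^{2/r}\int_T^\infty|S(t)|\,\d t\,\d T\lesssim r\int_0^{2/r}T^{\frac12-s}\,\d T\lesssim r^{s-\frac12}.
\]
This proves Theorem \ref{t2}.\qed

\subsection{Proof of the local decay}

If $\chi$ is supported in $(-\infty,E+\eg/4)$, then $\vartheta((\cdot-E)/\eg)=1$ on its support. Hence $e^{-\ii tH}\chi(H)-e^{-\ii tE}\chi(E)\Pi=U(t)$, and Theorem \ref{t3} is \eqref{sum1}.\qed

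\appendix

\section{Spectral gap and localization}\label{sA}

Lemma \ref{gap} and the induction over scales that proves it go back to \cite{BFP}; see also \cite{FGS1}. For Lemma \ref{loc}, see \cite{BFS1,Gr}.

\begin{proof}[Proof of Lemma \ref{gap}]
Let $K_\sigma=E_\sigma+\sigma K$ be the restriction of $H_\sigma$ to $\mathcal H_>$, and let $\mu_1\le\mu_2$ denote the first two min-max values of an operator. It suffices to show that $\mu_2(K_\sigma)-\mu_1(K_\sigma)\ge\frac34\sigma$. For $\sigma=\eg$, the restriction of $\Hfree$ to $\mathcal H_>$ has $\mu_1=e_1$ and $\mu_2=e_1+\eg$. So the claim follows from \eqref{free} for small $g$.

Assume the claim at scale $\sigma$. We have $K_{\sigma/2}=E_\sigma+\sigma(K+F'+W')$, where $F'$ and $W'$ are defined like $F$ and $W$ but involve only the photons with $\sigma/2<|k|\le\sigma$. As in \eqref{Wbound}, $\pm W'\le Cg(K+F'+1)$, with $C$ independent of $\sigma$. By the induction hypothesis, $\mu_1(K+F')=0$ and $\mu_2(K+F')\ge\frac12$. The min-max principle yields
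\[
\mu_2(K_{\sigma/2})-\mu_1(K_{\sigma/2})\ge\sigma\big(\tfrac12-3Cg\big)\ge\tfrac34\cdot\tfrac\sigma2,
\]
provided that $24Cg\le1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{loc}]
Let $\phi_1$ be the normalized ground state of $-\Delta+V$, and let $\pi_1:=|\phi_1\>\<\phi_1|\otimes1$. By \eqref{free}, we have $H_\sigma-E_\sigma\ge\eg(\frac9{10}-\pi_1)$ for small $g$. Let $\Theta$ be the spectral projection in the statement. Put $w(x):=\min(e^{\gamma|x|},m)$ and $M:=\|w\Theta\|<\infty$.

If $\psi\in\ran\Theta$ is a unit vector, then $(H_\sigma-E_\sigma)\psi$ lies in $\ran\Theta$ and has norm at most $\frac34\eg$. Since $|\nabla w|\le\gamma w$, the IMS localization formula gives
\[
\<w\psi,(H_\sigma-E_\sigma)w\psi\>=\re\<w\psi,w(H_\sigma-E_\sigma)\psi\>+\big\||\nabla w|\psi\big\|^2\le\big(\tfrac34\eg+\gamma^2\big)M^2 .
\]
Moreover, $\|\pi_1w\psi\|\le\|\one_{|x|>r}\phi_1\|M+e^{\gamma r}$ for every $r>0$. Taking the supremum over $\psi$, we find
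\[
\tfrac9{10}M^2\le\Big(\tfrac34+\frac{\gamma^2}{\eg}+2\|\one_{|x|>r}\phi_1\|^2\Big)M^2+2e^{2\gamma r}.
\]
Choose $\gamma$ small and $r$ large, so that the bracket is at most $\frac45$. Then $M^2\le20e^{2\gamma r}$, and we let $m\to\infty$.
\end{proof}

\end{document}
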